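\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Cinf}{C^\infty}
\newcommand{\eps}{\varepsilon}
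\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Dual pairs of moment maps]{Existence and classification of dual pairs of moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two moment maps on a symplectic manifold form a \emph{dual pair} if their
algebras of collective functions are mutual centralizers. Karshon and Lerman
asked when a given moment map belongs to such a pair. We answer this question
for proper moment maps of compact connected groups, and we classify the dual
pairs in which both groups are compact. There are four results.

\noindent 1.\ If the orbits of two commuting compact groups have complementary
dimensions at one point, then the level sets of each moment map are the orbits
of the other group.

\noindent 2.\ Such actions are classified by an explicit class of polyhedra
with lattices. Their local models are built from cotangent bundles of groups
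and spaces of complex matrices.

\noindent 3.\ The polyhedron and lattice tell which of these actions are dual
pairs. When the Guillemin--Sternberg conjecture fails, it need not be possible
to restore it by enlarging the group, as it is for $SU(2)$.

\noindent 4.\ A proper moment map has a dual partner, for some Lie group, if
and only if it has the division property and a commuting compact group acts
transitively on the reduced spaces, with one type of slice representation
excluded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a compact connected Lie group $G$ acting on a connected symplectic
manifold $(M,\omega)$ with a proper moment map $\Phi:M\to\g^*$.\footnote{Our
moment maps are equivariant. Actions need not be effective.}
The centralizer of the algebra $\Phi^*\Cinf(\g^*)$ of \emph{collective
functions} is the algebra $\Cinf(M)^G$ of invariant functions. Guillemin and
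Sternberg \cite{GS} conjectured the converse, and Lerman \cite{Le} disproved it.
Karshon and Lerman \cite{KL} then showed that the centralizer of $\Cinf(M)^G$
consists of the smooth functions that are constant on the level sets of $\Phi$.
Thus the conjecture holds exactly when all such functions are collective, in
which case $\Phi$ is said to have the \emph{division property}. Knop \cite{Kn1}
later described this centralizer in terms of a finite reflection group.

Behind the conjecture lies the classical counterpart of Howe duality
\cite{Ho,KKS,We}. Let $F:M\to\h^*$ be a moment map for a connected Lie group
$H$. One calls $(\Phi,F)$ a \emph{dual pair} if $\Phi^*\Cinf(\g^*)$ and
$F^*\Cinf(\h^*)$ are mutual centralizers in $\Cinf(M)$, and we then call $F$ a
\emph{partner} of $\Phi$. Familiar examples are a toric manifold, with $G=H$; a
coadjoint orbit, with $H$ trivial; the cotangent bundle of a group, with its
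left and right actions; and $\C^m\otimes\C^n$, with $U(m)$ and $U(n)$. At the
end of their introduction Karshon and Lerman ask whether a given action has a
partner, and they observe that the division property is necessary. This paper
answers their question and shows that these examples generate all the local
models for compact $H$.

In section~\ref{sec:compl} we study commuting actions of two compact groups
whose orbits have complementary dimensions at some point. We call such actions
\emph{complementary}. This one dimension count forces the two algebras of
invariants to be mutual centralizers (Theorem~\ref{thm:compl}). Every dual pair
of compact groups is complementary.

In section~\ref{sec:class} we classify complementary actions
(Theorem~\ref{thm:class}). The invariants are the moment polyhedron and a
lattice, and the condition on them is an explicit extension of Delzant's.
Every symplectic cross-section is locally of the form
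$$
\Big(T^*L\times\bigoplus_i\C^{m_i}\otimes\C^{n_i}\Big)\Big/A,
$$
where $L$ is a compact group and $A$ is a finite abelian group acting freely.

In section~\ref{sec:div} we read off the division property from these
invariants (Theorem~\ref{thm:div}). This completes the classification of dual
pairs of compact connected groups. For $SU(2)$, Karshon and Lerman proved that
a failure of the division property is always cured by passing to $U(2)$, which
has the same orbits. We exhibit an action of $Sp(3)$ for which no larger group
does this.

In section~\ref{sec:exist} we allow $H$ to be any connected Lie group. A partner
provides a compact group that acts transitively on the reduced spaces of $\Phi$.
Theorem~\ref{thm:exist} says that this condition and the division property are
together sufficient, unless the compact group contains some $Sp(n)$, $n\geq2$,
that fixes a point and acts nontrivially on its symplectic slice.

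We now describe the closest earlier work. The correspondence of coadjoint orbits
attached to a dual pair goes back to Kazhdan, Kostant and Sternberg \cite{KKS};
Balleier and Wurzbacher \cite{BW} studied it for proper actions, together with
its quantization. Special cases of Theorem~\ref{thm:class} are Delzant's theorem
\cite{De} and the symplectic forms of two smoothness criteria, Pasquier's for
horospherical varieties \cite{Pa} and Timashev's for compactifications of
reductive groups \cite{Ti}. The passage from local models to global manifolds
uses Knop's classification of multiplicity free spaces \cite{Kn2}, which rests
on a theorem of Losev \cite{Lo}. Our part is to determine the local models, and
we do this without tables of spherical varieties.

The results have two limitations. First, properness of $\Phi$ excludes pairs
such as the orthogonal and real symplectic groups acting on $(T^*\R^k)^n$.
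Second, the criterion of Theorem~\ref{thm:exist} involves the existence of a
commuting compact group. Some such condition is unavoidable: for trivial $G$ the
question is whether $M$ is a coadjoint orbit.

\section{Complementary actions}\label{sec:compl}

In sections \ref{sec:compl}--\ref{sec:div}, $G$ and $H$ are compact and
connected, and $\Gamma=G\times H$ acts on a connected symplectic manifold $M$
with a proper moment map $\Psi=(\Phi,F)$. Fix a maximal torus $T=T_G\times T_H$
and a Weyl chamber $\ft^*_+$. Let $P=\Psi(M)\cap\ft_+^*$, and let $\Lambda$ be
the lattice of the action (see the appendix). The affine span of $P$ is parallel
to $\Lambda_\R=\Lambda\otimes\R$. We call a subgroup of the weight lattice of $T$
\emph{diagonal} if its projections to the weight lattices of $T_G$ and of $T_H$
are both injective.

\begin{Theorem}\label{thm:compl}
The following conditions are equivalent.
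\begin{enumerate}
\item $\dim G\cdot x+\dim H\cdot x=\dim M$ for some $x\in M$.
\item The action of $\Gamma$ is multiplicity free and $\Lambda$ is diagonal.
\item $\Cinf(M)^G$ and $\Cinf(M)^H$ are mutual centralizers.
\item The level sets of $\Phi$ are the $H$-orbits, and the level sets of $F$ are
the $G$-orbits.
\end{enumerate}
If they hold, $\Phi$ and $F$ are proper, and we call the actions complementary.
\end{Theorem}

\begin{proof}
Since $\Phi$ is $H$-invariant, $T_x(H\cdot x)\subset T_x(G\cdot x)^\omega$ for
all $x$. So if (1) holds at one point, it holds on the open dense set where both
orbits have maximal dimension.

Let $r$, $r_G$, $r_H$ be the ranks of $\Lambda$ and of its two projections. The
principal cross-section has dimension $2r+2c$, where $c\ge0$, and $c=0$ exactly
when the action is multiplicity free. At a generic point $x$ of this
cross-section, with $\Psi(x)=(\lambda,\mu)$, we have
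$\dim G\cdot x=\dim G\cdot\lambda+r_G$ and
$\dim H\cdot x=\dim H\cdot\mu+r_H$. Hence
$$
\dim M-\dim G\cdot x-\dim H\cdot x=2c+(r-r_G)+(r-r_H).
$$
This proves that (1) and (2) are equivalent. Under (2) the projections of $P$ to
$\ft_G^*$ and $\ft_H^*$ are closed embeddings, so $\Phi$ and $F$ are proper.

Assume (1). On a dense set, the Hamiltonian vector field of an $H$-invariant
function lies in $T(H\cdot x)^\omega=T(G\cdot x)$. So the two algebras in (3)
commute. A function that commutes with $\Cinf(M)^G$ commutes with the components
of $F$, and so is $H$-invariant. By symmetry (3) follows. Conversely, assume (3)
and let $x$ lie on a principal orbit of each group. The Hamiltonian vectors of
the two algebras span $T_x(G\cdot x)^\omega$ and $T_x(H\cdot x)^\omega$. These
spaces are therefore $\omega$-orthogonal, which gives (1).

Assume (1)--(3). The level sets of $\Phi$ are connected because $\Phi$ is proper.
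By (3) and \cite[Theorem~1]{KL}, every $H$-invariant function is constant on
them. These functions separate $H$-orbits, so each level set is one orbit. The
same applies to $F$, and (4) follows. Finally, (4) implies (1) because the rank
of $\Phi$ at $x$ is $\dim G\cdot x$.
\end{proof}

\begin{Corollary}\label{cor:dual}
The maps $\Phi$ and $F$ form a dual pair if and only if the actions are
complementary and both maps have the division property.
\end{Corollary}

\begin{proof}
Being a dual pair means that $\Cinf(M)^G=F^*\Cinf(\h^*)$ and
$\Cinf(M)^H=\Phi^*\Cinf(\g^*)$. Apply conditions (3) and (4).
\end{proof}

\begin{Remark}\label{rem:proper}
For a dual pair of compact groups, properness is automatic: there is a proper
$G$-invariant function on $M$, and it factors through $F$.
\end{Remark}

\section{Complementary actions are classified by polyhedra}\label{sec:class}

Let $\Lambda$ be a subgroup of the weight lattice of $T$, and let
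$p=(\lambda,\mu)\in\ft^*_+$. The Dynkin diagrams of the stabilizers $G_\lambda$
and $H_\mu$ consist of the simple roots whose coroots vanish at $p$. We regard
coroots as linear functions on $\Lambda_\R$.

\begin{Definition}\label{def:block}
A component of either diagram is \emph{idle} if its coroots vanish on $\Lambda$.

A \emph{matched pair} consists of a component of each diagram and an isomorphism
$\alpha\mapsto\alpha'$ between them such that $\alpha^\vee=\alpha'^\vee$ on
$\Lambda$.

Let $m,n\ge1$ and $r=\min(m,n)$. A \emph{block of size $(m,n)$} consists of a
component $\alpha_1,\alpha_2,\dots$ of type $A_{m-1}$ for $G_\lambda$, a component
$\beta_1,\beta_2,\dots$ of type $A_{n-1}$ for $H_\mu$, and homomorphisms
$a_1,\dots,a_r:\Lambda\to\Z$ such that
\begin{equation}\label{eq:block}
\alpha_j^\vee=a_j-a_{j+1},\qquad \beta_j^\vee=a_j-a_{j+1}\qquad\text{on }\Lambda.
\end{equation}
Here the nodes are numbered consecutively from one end, $A_0$ is empty, and
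$a_j=0$ for $j>r$. If $n=1$ and $m\geq4$ is even, the first component may instead
be of type $C_{m/2}$, with the long root last. The same is allowed with the roles
of $G$ and $H$ exchanged. We call such a component \emph{symplectic}.
\end{Definition}

We write $a_{ij}$ for the functions of the $i$th block, and $r_i$ for their number.

\begin{Definition}\label{def:standard}
Let $P\subset\ft_+^*$ be convex and locally polyhedral. The pair $(P,\Lambda)$ is
\emph{standard at $p\in P$} if the components of the two diagrams at $p$ can be
divided into idle components, matched pairs and blocks so that the following hold.
\begin{enumerate}
\item The set $\Sigma_p$, formed by the sums $\alpha+\alpha'$ from the matched
pairs and the sums $\alpha_j+\beta_j$, $j<r$, from the blocks, lies in $\Lambda$.
For each $i$ the function $\sum_ja_{ij}$ vanishes on $\Sigma_p$.
\item The map $a=(a_{ij}):\Lambda\to\Z^{\sum r_i}$ is onto.
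\item The tangent cone of $P$ at $p$ is the subset of $\Lambda_\R$ on which
$\alpha^\vee\ge0$ for every matched root $\alpha$, and
$a_{i1}\ge\dots\ge a_{ir_i}\ge0$ for every $i$.
\end{enumerate}
\end{Definition}

\begin{Theorem}\label{thm:class}
The assignment $M\mapsto(P,\Lambda)$ is a bijection from the isomorphism classes
of complementary actions of $G$ and $H$ to the pairs in which
\begin{enumerate}
\item $P$ is a nonempty, closed, convex, locally polyhedral subset of $\ft^*_+$;
\item $\Lambda$ is a diagonal subgroup of the weight lattice;
\item $(P,\Lambda)$ is standard at every point of $P$.
\end{enumerate}
Near $\Psi^{-1}(p)$, the cross-section at $p$ is isomorphic to a neighborhood of
the zero section in
\begin{equation}\label{eq:model}
N=(T^*L\times V)/A,\qquad V=\bigoplus_i\C^{m_i}\otimes\C^{n_i}.
\end{equation}
Here $L$ is a compact connected group whose simple factors correspond to the
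matched pairs, $(m_i,n_i)$ are the sizes of the blocks, and $A$ is a finite group
that acts freely, by central translations of $L$ and scalars on the summands of
$V$.
\end{Theorem}

\begin{Example}
If $G=H$ is a torus and $\Lambda$ is the diagonal copy of its weight lattice,
every block has size $(1,1)$, and Definition~\ref{def:standard} is Delzant's
condition.
\end{Example}

\begin{Example}\label{ex:grass}
Let $G=U(m)$ and $H=U(n)$, with $m\ge n$. Embed $\Z^n$ diagonally in
$\Z^m\oplus\Z^n$, using the first $n$ coordinates of $\Z^m$. Let $\Lambda$ be the
image, and let $P=\{1\ge x_1\ge\dots\ge x_n\ge0\}$. At the vertex with $j$
coordinates equal to one, $0<j<n$, there are two blocks, of sizes $(j,j)$ and
$(m-j,n-j)$. The manifold is the Grassmannian of $n$-planes in $\C^{m+n}$.
\end{Example}

By Theorem~\ref{thm:compl} and Knop's theorem (Proposition~\ref{knop}),
Theorem~\ref{thm:class} follows from the next two propositions. Both concern the
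group $G_\lambda\times H_\mu$, which we rename $G\times H$ until the end of this
section. We use the Cauchy formula
\begin{equation}\label{eq:cauchy}
\operatorname{Sym}\Big(\bigoplus_iU_i\otimes W_i\Big)
=\bigoplus_\kappa U_\kappa\otimes W_\kappa,\qquad
U_\kappa=\bigotimes_iS_{\kappa_i}U_i,\quad W_\kappa=\bigotimes_iS_{\kappa_i}W_i.
\end{equation}
Here $S$ denotes a Schur functor, and $\kappa_i$ runs over the partitions with at
most $\min(\dim U_i,\dim W_i)$ parts.

\begin{Proposition}\label{prop:build}
Let $\Lambda$ be diagonal and let $(P,\Lambda)$ be standard at $p$, with tangent
cone $C$. Then $\Lambda\cap C$ is the weight monoid of a smooth affine spherical
variety $(L_\C\times V)/A$, with $L$, $V$, $A$ as in Theorem~\ref{thm:class}.
\end{Proposition}

\begin{proof}
Equation \eqref{eq:block} and condition (1) of Definition~\ref{def:standard}
determine $a$ on $\Sigma_p$. It vanishes on each $\alpha+\alpha'$. On the element
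$\alpha_j+\beta_j$ of the $i$th block, $a_{ij}=1$, $a_{i,j+1}=-1$, and the other
coordinates vanish.

By condition (2) there is an element of $\Lambda$ on which $a_{i1}=1$ and the other
coordinates of $a$ vanish. Subtract a rational combination of the elements
$\alpha+\alpha'$ so that all matched coroots vanish on it, and call the result
$\eps_{i1}$. Put $\eps_{i,j+1}=\eps_{ij}-\alpha_j-\beta_j$. Then $a$ sends the
$\eps_{ij}$ to the standard basis. Therefore
$$
\hat\Lambda:=\Lambda+\sum\Z\eps_{ij}=\hat\Lambda_0\oplus\bigoplus\Z\eps_{ij},
\qquad\hat\Lambda_0:=\hat\Lambda\cap\ker a.
$$
All coroots are integral on $\hat\Lambda$. So $\hat\Lambda$ lies in the weight
lattice of a product $\hat G\times\hat H$ of finite connected covers of $G$ and $H$.

The projection of $\hat\Lambda_0$ to the weight lattice of $\hat G$ contains the
matched roots and is annihilated by the other simple coroots. It is therefore the
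weight lattice of a quotient group of $\hat G$. The same holds for $\hat H$.
Because $\Lambda$ is diagonal, the root data of both quotients are identified with
one root datum on $\hat\Lambda_0$. Hence both are isomorphic to one group $L$. Let
$\hat G$ act on $L$ from the left and $\hat H$ from the right. After composing
with Chevalley involutions where necessary, the Peter--Weyl theorem says that
$\C[L_\C]$ is multiplicity free, with the dominant elements of $\hat\Lambda_0$ as
highest weights.

Let $V^*$ be the sum of the irreducible $\hat G\times\hat H$-modules with highest
weights $\eps_{i1}$. By \eqref{eq:block} these have the form $U_i\otimes W_i$,
where $U_i$ and $W_i$ are standard representations of dimensions $m_i$ and $n_i$.
The summands of \eqref{eq:cauchy} are irreducible, since for a symplectic
component only symmetric powers occur. Their highest weights are
$\sum\kappa_{ij}\eps_{ij}$. No simple factor acts nontrivially on both $L$ and
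$V$. So $L_\C\times V$ is spherical, with weight monoid $\hat\Lambda\cap C$.

Let $t$ be a character of $\hat\Lambda$ that is trivial on $\Sigma_p$. Its
restriction to $\hat\Lambda_0$ is a central element of $L_\C$, and $t(\eps_{ij})$
does not depend on $j$. So $t$ acts on $L_\C\times V$, by a central translation and
scalars, multiplying the functions of highest weight $\chi$ by $t(\chi)$. Let $A$
be the group of characters of $\hat\Lambda/\Lambda$. Condition (2) gives
$\hat\Lambda=\Lambda+\hat\Lambda_0$, so $A$ acts freely on $L_\C$. The quotient
$(L_\C\times V)/A$ is smooth and has weight monoid $\Lambda\cap C$. Since
$\Lambda$ consists of weights of $G\times H$, the action descends to this group.
\end{proof}

\begin{Proposition}\label{prop:nec}
Let $X$ be a smooth affine spherical $G_\C\times H_\C$-variety whose weight monoid
spans a cone $C$ and generates a diagonal lattice $\Lambda$. Then $(C,\Lambda)$ is
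standard at the origin.
\end{Proposition}

\begin{proof}
In this proof all groups are complex, and we drop the subscript $\C$.

\emph{Step 1: both groups are transitive on the closed orbit.}
By Luna's slice theorem \cite{Lu}, $X=(G\times H)\times_SV$, where $S$ is
reductive and $O=(G\times H)/S$ is the closed orbit. The highest weights of
$\C[X]^G$ have the form $(0,\nu)$. The projection of $\Lambda$ to the weight
lattice of $G$ is injective, so $\C[X]^G=\C$. Hence $\C[O]^G=\C$, and $O$ contains
only one closed $G$-orbit. As $H$ permutes the $G$-orbits in $O$ transitively, $O$
is a single $G$-orbit. Thus $S$ projects onto $H$. By symmetry it projects onto $G$.

It follows that $\fs=\g_0\oplus\fl\oplus\h_0$, where $\g_0=\fs\cap\g$ and
$\h_0=\fs\cap\h$, and where the ideal $\fl$ projects isomorphically onto
complements of $\g_0$ in $\g$ and of $\h_0$ in $\h$. We choose $\fl$ to be
algebraic. Let $G_0$, $L$, $H_0$ be the corresponding connected subgroups of $S$.
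Then $\hat G=G_0\times L$ and $\hat H=L\times H_0$ are finite covers of $G$ and
$H$. Embed $\hat S=G_0\times L\times H_0$ in $\hat G\times\hat H$ with $L$
diagonal, and put
$$
\hat X=(\hat G\times\hat H)\times_{\hat S}V.
$$
Then $X=\hat X/A$ for a finite group $A$ of equivariant automorphisms that acts
freely. The variety $\hat X$ is spherical and has the same cone $C$. Its lattice
$\hat\Lambda$ contains $\Lambda$ with finite index, and so is diagonal. Together
with multiplicity freeness this gives:
\begin{equation}\label{eq:distinct}
\parbox{0.8\textwidth}{distinct irreducible submodules of $\C[\hat X]$ have
different $\hat G$-types and different $\hat H$-types.}
\end{equation}

\emph{Step 2: $\hat X$ is a product.}
Let $U\otimes E\otimes W$ be an irreducible $\hat S$-submodule of $V^*$. By
Frobenius reciprocity, $\C[\hat X]$ contains $(U\otimes E)\otimes(E'\otimes W)$
for every irreducible constituent $E'$ of the $L$-module $E^*\otimes E$. So
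\eqref{eq:distinct} forces $\dim E=1$. Thus $V^*=\bigoplus U_i\otimes W_i$, where
$U_i$ and $W_i$ are irreducible modules of $G_0$ and $H_0$, and $L$ acts on each
summand by a character. Extend the action on $V$ to $\hat G\times\hat H$ by
letting the first copy of $L$ act by these characters and the second copy
trivially. Then $\hat X=L\times V$ equivariantly.

\emph{Step 3: the blocks.}
Decompose $\C[V]$ by \eqref{eq:cauchy}. If some $U_\kappa$ were reducible, an
$\hat H$-type would occur in two distinct irreducible submodules, contrary to
\eqref{eq:distinct}. So every $U_\kappa$ is irreducible, and likewise every
$W_\kappa$.

In particular $U_i\otimes U_j$ is irreducible for $i\ne j$, so no simple factor of
$G_0$ acts nontrivially on both $U_i$ and $U_j$. All symmetric powers of $U_i$ are
irreducible, so no nonzero polynomial vanishes on the highest weight vectors of
$U_i^*$. This means that $G_0$ is transitive on $\PP(U_i^*)$. By
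Lemma~\ref{transitive}, the derived group of $G_0$ acts on $U_i$ as $SL(U_i)$ or
as $Sp(U_i)$. If $\dim W_i\ge2$, then $\bigwedge^2U_i$ is irreducible or zero,
which rules out $Sp(U_i)$ with $\dim U_i\ge4$. The same statements hold for the
$W_i$.

Let $\eps_{ij}$ be the weight of the tensor product of the $j$th weight vectors of
$U_i$ and $W_i$, and let $\hat\Lambda_0$ be the lattice of $\C[L]$. Then
$\hat\Lambda=\hat\Lambda_0\oplus\bigoplus\Z\eps_{ij}$. Let $a_{ij}$ be the
coefficient of $\eps_{ij}$. The simple factors of $L$ give matched pairs, the
summands $U_i\otimes W_i$ give blocks, and the remaining factors are idle. By the
Peter--Weyl and Cauchy formulas, $(C,\hat\Lambda)$ is standard at the origin.

\emph{Step 4: descent.}
An element of $A$ acts by a scalar on each irreducible submodule of $\C[\hat X]$.
It therefore acts on $L\times V$ by a central translation and by scalars on the
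summands of $V$. So it is given by a character of $\hat\Lambda$ that is trivial on
$\Sigma_0$. The lattice $\Lambda$ is the common kernel of these characters, hence
contains $\Sigma_0$. Since $A$ acts freely on $L\times\{0\}$, a nontrivial element
of $A$ is nontrivial on $\hat\Lambda_0$. Dually,
$\hat\Lambda=\Lambda+\hat\Lambda_0$, so $a$ maps $\Lambda$ onto $\Z^{\sum r_i}$.
Thus $(C,\Lambda)$ is standard.
\end{proof}

\section{Division property of complementary moment maps}\label{sec:div}

\begin{Theorem}\label{thm:div}
For complementary actions, $\Phi$ has the division property if and only if the
following hold at every $p=(\lambda,\mu)\in P$.
\begin{enumerate}
\item No block contains a symplectic component of $G_\lambda$.
\item Every linear function on $\Lambda_\R$ that vanishes on $\Sigma_p$ is the
restriction of an element of the center of $\g_\lambda$.
\end{enumerate}
\end{Theorem}

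\begin{proof}
By Theorem~\ref{thm:compl}, we must decide whether every $H$-invariant function is
a pullback by $\Phi$. Since $\Phi$ is proper, a partition of unity reduces this to
a neighborhood of each $\lambda$. Let $R$ be the cross-section at $p$, and choose
a section of $G\to G/G_\lambda$ over a ball $B$. Over a neighborhood of $\lambda$,
the manifold $M$ becomes $B\times(H\times_{H_\mu}R)$, and $\Phi$ becomes
$\mathrm{id}\times\Phi|_R$. So the question concerns $H_\mu$-invariant functions
on $B\times R$. We may replace $R$ by the model \eqref{eq:model}, and we use the
notation of Proposition~\ref{prop:build}.

Let $H_0$ be the identity component of the kernel of $\hat H\to L$. The modules
$W_\kappa$ are irreducible under $H_0$. If $W_\kappa\cong W_{\kappa'}$ as
$H_0$-modules, then $\sum(\kappa_{ij}-\kappa'_{ij})\eps_{ij}$ has the same
projection to $\ft_H^*$ as some element of $\hat\Lambda_0\otimes\R$. As $\Lambda$
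is diagonal, $\kappa=\kappa'$. By Schur's lemma, $H_0$ and $\prod U(n_i)$ therefore
have the same real invariant polynomials on $V$. These are generated by the entries
of the matrices $v_iv_i^*$, where $v_i$ is the $i$th component of $v$, viewed as an
$m_i\times n_i$ matrix.

Put $\fm=\fl\oplus\bigoplus\mathfrak u(m_i)$. Let $q:N\to\fm^*$ consist of the
moment map for left translations on $T^*L$ and the matrices $v_iv_i^*$. The group
$\hat H$ is transitive on $L$. So, by Schwarz's theorem \cite{Sch}, the
$H_\mu$-invariant smooth functions on $B\times N$ are exactly the pullbacks by
$\mathrm{id}\times q$. The action of $G_\lambda$ defines a homomorphism
$\rho:\g_\lambda\to\fm$, and $\Phi|_N=\lambda+\rho^*\circ q$.

If $\rho$ is onto, then $\rho^*$ has a linear left inverse, so every such function
is a pullback by $\Phi$. Conversely, let $\ell\in\fm$, and suppose that
$\langle q,\ell\rangle=\varphi\circ\Phi$ near the zero section. Multiply covectors
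by $t$ and vectors in $V$ by $\sqrt t$. This multiplies $q$ by $t$.
Differentiating at $t=0$ gives
$\langle q,\ell\rangle=\langle q,\rho(d\varphi_\lambda)\rangle$. The image of $q$
spans $\fm^*$, so $\ell$ lies in the image of $\rho$.

It remains to see when $\rho$ is onto. It maps the derived algebra onto that of
$\fm$ exactly when (1) holds. It maps the center of $\g_\lambda$ into the center
of $\fm$. The latter is the space of linear functions on $\Lambda_\R$ that vanish
on $\Sigma_p$, and the map between the centers is restriction to $\Lambda_\R$. This
map is onto exactly when (2) holds.
\end{proof}

Combining this with Corollary~\ref{cor:dual}, Remark~\ref{rem:proper} and
Theorem~\ref{thm:class}, we obtain:

\begin{Corollary}
The dual pairs of actions of $G$ and $H$ on connected symplectic manifolds are
classified by those pairs $(P,\Lambda)$ of Theorem~\ref{thm:class} that satisfy
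the conditions of Theorem~\ref{thm:div} for both $G$ and $H$.
\end{Corollary}

Example~\ref{ex:grass} satisfies these conditions. Lerman's counterexample, $SU(2)$
and $S^1$ acting on $\C^2$, violates condition (2) at the origin, and passing to
$U(2)$ supplies the missing center. A violation of condition (1) can be permanent.

\begin{Example}\label{ex:sp}
Let $G=Sp(3)$, with simple roots $e_1-e_2$, $e_2-e_3$, $2e_3$, and let $H=S^1$. Let
$P$ be the segment from $(e_1,0)$ to $(e_1+e_2,1)$, and let $\Lambda=\Z\,(e_2,1)$.
At the first vertex there is a block of size $(4,1)$ with a symplectic component.
At the second there is a block of size $(2,1)$. Away from the first vertex the root
$2e_3$ is idle. So $(P,\Lambda)$ defines a compact manifold $M$, of dimension $18$,
and $\Phi$ does not have the division property.

Suppose that the action extends to a Hamiltonian action of a compact connected
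group $\tilde G\supset G$ with the same orbits. Then $F$ is $\tilde G$-invariant,
so $\tilde G$ and $H$ are complementary. For generic $\mu$, the space
$F^{-1}(\mu)/H$ is a coadjoint orbit of both $G$ and $\tilde G$. As a complex
manifold it is a flag variety of $Sp_6(\C)$ with second Betti number two. Its
connected automorphism group is $PSp_6(\C)$, by \cite{Dem}. So $\tilde\g$ is the
sum of $\g$ and an ideal whose simple factors are idle. The symplectic component at
the first vertex is still present. Hence the moment map of $\tilde G$ does not have
the division property either.
\end{Example}

\section{Existence of a partner}\label{sec:exist}

In this section $G$ is compact and connected, $M$ is connected, and
$\Phi:M\to\g^*$ is proper. We no longer assume that the second group is compact.

\begin{Theorem}\label{thm:exist}
The map $\Phi$ has a partner, for some connected Lie group $H$, if and only if
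\begin{enumerate}
\item $\Phi$ has the division property,
\end{enumerate}
and there is a Hamiltonian action of a compact connected group $K$, commuting with
$G$, such that
\begin{enumerate}
\setcounter{enumi}{1}
\item $K$ is transitive on every reduced space $\Phi^{-1}(G\cdot\lambda)/G$;
\item at no point $x$ does a simple ideal of $\fk_x$ of type $C_n$, $n\geq2$, act
nontrivially on the symplectic slice of the $G\times K$-action.
\end{enumerate}
In this case one can take $H=K\times\R^d$, where $\R^d$ is generated by the
pullbacks of generators $c_1,\dots,c_d$ of the algebra of invariant polynomials on
$\g^*$.
\end{Theorem}

Condition (3) does not follow from (1) and (2): take Example~\ref{ex:sp} with
$S^1$ in the role of $G$ and with $K=Sp(3)$.

The proof depends on the local structure forced by (1) and (2). Assume these two
conditions, and let $F$ be the moment map of $K$. By (2), the action of $G\times K$
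is multiplicity free and its lattice projects injectively to the weight lattice of
$G$. By (1) and (2), every $G\times K$-invariant function has the form
$\varphi\circ\Phi$ with $\varphi$ invariant.

Fix a point $x$ over a point $p=(\lambda,\mu)$ of the chamber, and let $R$ be the
cross-section at $p$. Near the orbit of $x$, a $G_\lambda\times K_\mu$-invariant
function on $R$ extends to an invariant function on $M$. It is therefore
collective, and commutes with all $G_\lambda$-invariant functions on $R$. We call
such functions \emph{central}. The Hamiltonians of the center of $K_\mu$ are
central, so this center preserves every $G_\lambda$-invariant function. Hence, if
$K'$ is the derived group of $K_\mu$, all $G_\lambda\times K'$-invariant functions
are central.

Step 1 of Proposition~\ref{prop:nec}, using only the injectivity on the side of
$G$, shows that $K_\mu\cdot x\subset G_\lambda\cdot x$. So the stabilizer of $x$
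in $G_\lambda\times K'$ projects onto $K'$. It has the form $G_x\tilde K$, where
$\tilde K$ is connected and semisimple and commutes with $G_x$. The Lie algebra of
$\tilde K$ is the graph of a homomorphism $j:\fk'\to\g_\lambda$. Write
$\fk'=\fl\oplus\fk_0$ with $\fk_0=\ker j=\fk'\cap\fk_x$. Identify $\g_\lambda$
with its dual by an invariant inner product. There is an orthogonal decomposition
$$
\g_\lambda=j(\fl)\oplus\g_x\oplus\fr .
$$
Let $V$ be the symplectic slice, with an invariant Hermitian structure and with
quadratic moment maps $\Phi_V$ and $F_V$ for $G_x$ and $\tilde K$. The normal form
identifies $R$, near the orbit, with $G_\lambda\times_{G_x}(j(\fl)\times\fr\times V)$.
At the point $[e,y,z,v]$,
\begin{equation}\label{eq:nf}
\Phi-\lambda=y+z+\Phi_V(v),\qquad F':=F|_{\fk'}=F_V(v)-j^*y .
\end{equation}
The $G_\lambda$-invariant functions are the $G_x$-invariant functions of $(y,z,v)$.
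For $G_x$-invariant functions of $v$ alone, the Poisson bracket is that of $V$.
Decompose $V$ into $G_x$-isotypic parts:
$$
V=V_0\oplus\bigoplus_iU_i\otimes W_i .
$$
Here the $U_i$ are the irreducible modules of multiplicity $n_i=\dim W_i\ge2$, and
$V_0$ is the sum of those of multiplicity one. The group $\tilde K$ acts on each
$W_i$, and acts trivially on $V_0$. We view $v_i\in U_i\otimes W_i$ as a matrix, so
that $v_iv_i^*$ is Hermitian on $U_i$ and $v_i^*v_i$ is Hermitian on $W_i$.

\begin{Lemma}\label{lem:W}
The group $\tilde K$ acts on $\bigoplus W_i$ through a product of groups $SU(W_i)$
or $Sp(W_i)$.
\end{Lemma}

\begin{proof}
A $\tilde K$-invariant polynomial in the matrices $v_i^*v_i$ is central. So it
commutes with the entries of these matrices, and is invariant under $\prod U(W_i)$.
Restricting to matrices of rank one, we find that $\tilde K$ is transitive on
$\prod\PP(W_i)$. Now apply Lemma~\ref{transitive}.
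\end{proof}

\begin{Lemma}\label{lem:split}
The algebra $\fl$ acts trivially on $V$, and $j(\fl)$ commutes with $\fr$. If
condition (3) holds, then $\g_x$ contains each $\su(U_i)$ as an ideal that acts
trivially on $j(\fl)$, on $\fr$, and on the other summands of $V$.
\end{Lemma}

\begin{proof}
The function $|F'|^2$ is central, so it equals $\varphi\circ\Phi$ with $\varphi$
invariant. Substitute $(ty,tz,\sqrt t\,v)$ in \eqref{eq:nf} and compare the
coefficients of $t^2$. We get an invariant quadratic form $B$ on $\g_\lambda$ with
\begin{equation}\label{eq:casimir}
B\big(y+z+\Phi_V(v)\big)=|F_V(v)-j^*y|^2 .
\end{equation}
Conjugating $y$ and $z$ by $\exp j(\fl)$ changes neither the left side nor
$|j^*y|^2$. So it does not change $\langle F_V(v),j^*y\rangle$. As $\fl$ is
semisimple, $F_V$ has no $\fl$-component. Thus $\fl$ acts trivially on $V$.

Write $\g_x=\fe\oplus\fn$, where $\fn$ is the kernel of the action on $V$ and the
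ideal $\fe$ is the span of the values of $\Phi_V$. Let $B$ also denote the
associated bilinear form, and let $b$ be its symmetric operator. Separating the
terms of \eqref{eq:casimir} by their degrees in $y$ and $z$ gives
\begin{equation}\label{eq:terms}
B(y)=|j^*y|^2,\qquad B\big(\fr,\ j(\fl)+\fe+\fr\big)=0,\qquad
B(\Phi_V(v))=|F_V(v)|^2 .
\end{equation}
In particular $b(\fr)\subset\fn$.

We claim that a simple ideal $\fa$ of $j(\fl)\oplus\fe$ on which $B$ is not zero
commutes with $\fr$. Invariance of $B$ gives $b[\xi,\eta]=[b\xi,\eta]=[\xi,b\eta]$.
By \eqref{eq:terms}, $b(\fa)\subset j(\fl)\oplus\g_x$, so
$b(\fa)=[\fa,b(\fa)]\subset\fa$. Hence $b$ is a nonzero scalar on $\fa$, and
$$
[\fa,\fr]=[b(\fa),\fr]=[\fa,b(\fr)]\subset[\fa,\fn]=0 .
$$
This proves the claim. By \eqref{eq:terms} it applies to every simple ideal of
$j(\fl)$.

Assume (3), and put $Q_i=v_iv_i^*$. By Lemma~\ref{lem:W} there are constants
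$\gamma_i>0$ with
$$
|F_V(v)|^2=\sum_i\gamma_i\Big(\tr Q_i^2-\tfrac1{n_i}(\tr Q_i)^2\Big).
$$
Also $\Phi_V(v)=\Phi_V(v_0)+\sum\pi_i(Q_i)$ with $\pi_i$ linear. Fix $i$ and a
nonzero $w\in W_i$. Take $v'\in U_i\otimes w$, and take $v''\in V$ with $i$th
component in $U_i\otimes w^\perp$. Both $\Phi_V$ and $Q_i$ are additive on
$v'+v''$. So the last equation of \eqref{eq:terms} gives
$$
B\big(\pi_iQ_i(v'),\Phi_V(v'')\big)
=\gamma_i\Big(\tr Q_i(v')Q_i(v'')-\tfrac1{n_i}\tr Q_i(v')\tr Q_i(v'')\Big).
$$
Since $n_i\ge2$, the values of $Q_i(v')$ and those of $Q_i(v'')$ each span the
Hermitian matrices. By linearity, for every traceless Hermitian $Y$ and all
$v\in V$,
$$
B\big(\pi_iY,\Phi_V(v)\big)=\gamma_i\tr\big(YQ_i(v)\big).
$$
So the $\fe$-component of $b(\pi_iY)$ acts on $U_i$ as a nonzero multiple of
$\sqrt{-1}\,Y$, and acts trivially on the other summands of $V$. Thus $\su(U_i)$
is an ideal of $\fe$. It contains $\pi_iY$, and $B(\pi_iY)=\gamma_i\tr Y^2$. By
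the claim, $\su(U_i)$ commutes with $\fr$. It commutes with $j(\fl)$ because
$\g_x$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
\emph{Sufficiency.} Assume (1)--(3). Let $f(y,z,v)$ be a $G_x$-invariant function
on the local model. It commutes with the central functions $|v_i|^2$. Together with
Lemma~\ref{lem:split}, this shows that $f$ is invariant under $\prod U(U_i)$ acting
on the variables $v_i$ alone. Hence it is also invariant under $G_x$ acting on
$(z,v_0)$ alone. By Schwarz's theorem, $f$ is a smooth function of $y$, of the
matrices $v_i^*v_i$, and of finitely many $G_x$-invariant polynomials in $(z,v_0)$.

By \eqref{eq:nf} and the two lemmas, $y$ and the traceless parts of the $v_i^*v_i$
are linear functions of $F$. The traces and the polynomials in $(z,v_0)$ are
$\tilde K$-invariant, hence central. By Schwarz's theorem for $\g^*$, they are
smooth functions of $c\circ\Phi$, where $c=(c_1,\dots,c_d)$.

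The same argument applies with parameters in a ball in $K/K_\mu$, and these
parameters are smooth functions of $F$. So near each orbit every $G$-invariant
function on $M$ is a smooth function of $(F,c\circ\Phi)$. In particular
$(F,c\circ\Phi)$ separates nearby $G$-orbits. It separates all of them: by (2) its
level sets lie in single $G\times K$-orbits, and
$K_\mu\cdot x\subset G_\lambda\cdot x$. It is also proper. A partition of unity
now gives
$$
\Cinf(M)^G=(F,c\circ\Phi)^*\Cinf(\fk^*\times\R^d).
$$
The map $(F,c\circ\Phi)$ is a moment map for $K\times\R^d$; the flows are complete
because they preserve the proper function $|\Phi|^2$. By (1) and
\cite[Theorem~1]{KL}, it is a partner of $\Phi$.

\emph{Necessity.} Let $F_H$ be a partner, so that
$\Cinf(M)^G=F_H^*\Cinf(\h^*)$. A function that is constant on the level sets of
$\Phi$ commutes with this algebra, and so is collective. This is (1).

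The components of $F_H$ span a finite dimensional Lie algebra of functions. They
are square integrable for the Liouville measure multiplied by a suitable positive
function of $|\Phi|^2$, and $H$ preserves this measure. So the Lie algebra has an
invariant inner product. It therefore equals $\fk\oplus\mathfrak z$, with $\fk$
compact semisimple and $\mathfrak z$ its center. Let $K$ be the simply connected
group with Lie algebra $\fk$. It is compact and acts on $M$, commuting with $G$.

The functions in $\mathfrak z$ commute with all $G$-invariant functions. Hence a
$G\times K$-invariant function commutes with every component of $F_H$. It is thus
of the form $\varphi\circ\Phi$, and we may take $\varphi$ invariant. These functions
separate the $G\times K$-orbits, which proves (2).

Finally, suppose that (3) fails. By Lemmas~\ref{lem:W} and \ref{lem:split}, in some
local model a factor $Sp(W_i)$ with $\dim W_i\ge4$ occurs. The entries of
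$v_i^*v_i$ are $G_\lambda$-invariant. So they are smooth functions of the
$K$-moment map and of the functions in $\mathfrak z$. Substitute
$(ty,tz,\sqrt t\,v)$ and differentiate at $t=0$. We find that these entries are
linear combinations of components of $F'$ and of $K'$-invariant functions. But they
span a copy of $\mathfrak u(W_i)$, and this contains the module
$\su(W_i)/\mathfrak{sp}(W_i)$, which is neither trivial nor a summand of the
adjoint representation of $K'$. This contradiction proves (3).
\end{proof}

\appendix
\section{Normal forms and multiplicity free spaces}

We collect the published results used above. Let a compact connected group
$\Gamma$ act on a connected symplectic manifold $M$ with a proper moment map
$\Psi$. The level sets of $\Psi$ are connected, and $P=\Psi(M)\cap\ft_+^*$ is
closed, convex and locally polyhedral \cite{LMTW,Sj}.

There is a unique open face $\sigma$ of the chamber that meets $P$ in a dense
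subset. The \emph{principal cross-section} $\Psi^{-1}(\sigma)$ is a connected
symplectic $T$-manifold. Its $\Gamma$-saturation is dense, and the derived group of
$\Gamma_\sigma$ acts on it trivially \cite{LMTW}. The \emph{lattice} $\Lambda$
consists of the characters of $T$ that vanish on the kernel of this $T$-action. The
action is \emph{multiplicity free} if the principal cross-section has dimension
$2\operatorname{rank}\Lambda$, or equivalently if $M/\Gamma\to P$ is a bijection.

For $p\in P$, the \emph{cross-section} $R$ at $p$ is the preimage of a small slice
at $p$ for the coadjoint action. It is a Hamiltonian $\Gamma_p$-manifold, and
$\Gamma\times_{\Gamma_p}R$ is an open subset of $M$. Let $x\in\Psi^{-1}(p)$ have
stabilizer $S$ and symplectic slice $V$. By the normal form of Marle, Guillemin and
Sternberg, a neighborhood of $\Gamma_p\cdot x$ in $R$ is isomorphic to a
neighborhood of the zero section in
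\begin{equation}\label{eq:mgs}
\Gamma_p\times_S(\fs^0\times V),\qquad
\Psi[g,\eta,v]=p+\operatorname{Ad}^*(g)\big(\eta+\Psi_V(v)\big).
\end{equation}
See the appendix of \cite{KL}.

A normal affine variety is \emph{spherical} if its coordinate ring is a
multiplicity free module. Its \emph{weight monoid} is the set of highest weights of
this module. We fix signs so that these weights span the moment cone.

\begin{Proposition}[Knop {\cite[\S\S10--11]{Kn2}}]\label{knop}
The assignment $M\mapsto(P,\Lambda)$ is injective on isomorphism classes of
connected multiplicity free $\Gamma$-manifolds with proper moment map. A pair
$(P,\Lambda)$, with $P$ nonempty, closed, convex and locally polyhedral, lies in its
image if and only if for every $p\in P$ there is a smooth affine spherical
$(\Gamma_p)_\C$-variety whose weight monoid generates $\Lambda$ and spans the
tangent cone of $P$ at $p$. If $(\Gamma_p)_\C\times_{S_\C}V$ is such a variety,
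then \eqref{eq:mgs} is a model for the cross-section near $\Psi^{-1}(p)$.
\end{Proposition}

Knop works with convex Hamiltonian manifolds; among these, the moment map is proper
exactly when $P$ is closed. The last sentence of the proposition is his uniqueness
theorem applied over a small convex neighborhood of $p$.

\begin{Lemma}\label{transitive}
Suppose that a connected semisimple group, compact or complex, acts linearly on
complex vector spaces $W_1,\dots,W_k$ of dimension at least two, and transitively
on $\prod\PP(W_i)$. Then it acts through a product of groups $SU(W_i)$ or
$Sp(W_i)$, or through the complexification of such a product.
\end{Lemma}

\begin{proof}
The case $k=1$ is the classical list of transitive actions on complex projective
space \cite{On}. For $i\neq j$, every decomposable tensor in $W_i\otimes W_j$ is
conjugate to a multiple of the highest weight vector, so $W_i\otimes W_j$ is
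irreducible. The tensor product of two nontrivial irreducible modules of a simple
group is reducible. Hence no simple factor acts nontrivially on both $W_i$ and
$W_j$.
\end{proof}

\end{document}
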